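\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}

\begin{center}
{\Large The Length of the Long Cycles in the Perturbed\\[1mm] Mean Field Model of a Boson Gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Dorlas, Martin and Pul\'e proved that in the perturbed mean field model the density of particles in infinitely long cycles equals the condensate density. We extend this identity to all bounded continuous superstable kernels and then determine how long the cycles are. If the kernel is positive definite, smooth and rotation invariant, the condensate occupies the single mode $k=0$, and the long cycles are macroscopic and obey the Poisson--Dirichlet law. Neither the symmetry nor the smoothness can be omitted. For every smooth positive definite kernel the long cycles in a cube of side $L$ are much longer than $L^2$, and the exponent $2$ is optimal. We also obtain the Poisson--Dirichlet law for the Huang--Yang--Luttinger and full diagonal models.
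\end{abstract}

\section{Introduction}

The idea that Bose condensation shows itself through long permutation cycles goes back to Feynman \cite{Fey} and to Penrose and Onsager \cite{PO}. It became a theorem, for the free and the mean field gas, in the work of S\"ut\H{o} \cite{Suto}; see also \cite{BCMP}. Dorlas, Martin and Pul\'e \cite{DMP} extended it to the perturbed mean field model of \cite{BDLP}, where the occupation numbers of the modes are coupled by a kernel $v(k,k')$. For positive definite, continuously differentiable kernels they proved by large deviation methods that the density $\rho_{\rm long}$ of particles in infinitely long cycles is the condensate density.

Their theorem does not say how long these cycles are. In the free gas they are macroscopic \cite{Suto}, and Betz and Ueltschi \cite{BU} showed that their lengths follow the Poisson--Dirichlet law. Other boundary conditions and one-particle spectra are treated in \cite{KVZ,Sun}, and anisotropic boxes, where the cycles need not be macroscopic, in \cite{Beau}. Interactions written directly in terms of cycle counts are studied in \cite{AD,DV}. We know of no such result for a kernel coupling the modes. The difficulty is that macroscopic cycles respond to mode energies of the order of the inverse volume. A large deviation principle does not resolve these, and the mean field itself fluctuates by much more.

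This paper answers the question for smooth kernels. In the rotation invariant case the long cycles are macroscopic and Poisson--Dirichlet distributed, in every dimension and whenever there is condensation. Without symmetry this is false: the best general statement is that they are much longer than the square of the side of the box. We also prove the identity of \cite{DMP} without positive definiteness or differentiability.

Section 2 expresses the cycle statistics through the occupation numbers. Section 3 presents the model and states the results. In Section 4 a variational principle selects a gas of independent modes in each finite volume, and Section 5 compares the interacting gas with it. The theorems are proved in Section 6. Section 7 discusses off-diagonal long range order and the limits of the method.

\section{Cycle statistics}

\subsection{Cycles and occupation numbers}

Let $\Lambda\subset\RR^d$ be a periodic cube of side $L$ and volume $V=L^d$, and let $\Lambda^*=(2\pi/L)\ZZ^d$. We consider Hamiltonians which are diagonal in the plane wave basis, with eigenvalues depending only on the occupation numbers $n=(n_k)_{k\in\Lambda^*}$. Let $H(n)$ be the eigenvalue, including the chemical potential term and the inverse temperature, and let $N=\sum_kn_k$. As in \cite{DMP}, the grand-canonical weight of a permutation $\sigma\in S_N$ is
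\begin{equation}\label{weight}
\frac1{N!}\,{\rm trace}\,[U_\sigma e^{-H}]=\frac1{N!}\sum_{k_1,\dots,k_N}e^{-H(n)}\prod_{j=1}^N\delta_{k_j,k_{\sigma(j)}},
\end{equation}
where $U_\sigma$ permutes the particles. The following observation is used for non-interacting modes in \cite{Suto,BU}.

\begin{lemma}\label{modes}
The cycle lengths can be sampled as follows. Draw $n$ with probability $\PP(n)=e^{-H(n)}/\Xi$, where $\Xi=\sum_ne^{-H(n)}$. Then draw, independently for each $k$, a uniform permutation of $n_k$ objects.
\end{lemma}

\begin{proof}
There are $N!/\prod_kn_k!$ sequences $(k_1,\dots,k_N)$ with occupation numbers $n$. For each of them the permutations contributing to \eqref{weight} form a copy of $\prod_kS_{n_k}$, and they all have the same weight.
\end{proof}

\subsection{Long and short cycles}

Let $\mathcal N_q$ be the number of cycles of length $q$, and let $\ell_1\ge\ell_2\ge\cdots$ be the ordered cycle lengths. We use two classical facts about a uniform permutation of $M$ objects \cite{ABT}. The number of its $q$-cycles has mean $\one_{M\ge q}/q$ and variance at most this mean. Its ordered cycle lengths, divided by $M$, converge in law as $M\to\infty$ to the Poisson--Dirichlet distribution PD(1).

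By Lemma \ref{modes}, the cycle densities $\rho_\Lambda(q)=\EE\,\mathcal N_q/V$ satisfy
\begin{equation}\label{exact}
q\rho_\Lambda(q)=\frac1V\sum_k\PP(n_k\ge q).
\end{equation}
Following \cite{DMP} we put
\[
\rho_{\rm long}=\lim_{Q\to\infty}\lim_{L\to\infty}\sum_{q>Q}q\rho_\Lambda(q).
\]

\section{The perturbed mean field model}

By rescaling lengths and energies we may take the inverse temperature to be $1$ and the kinetic energy to be $\epsilon(k)=|k|^2$. We study
\begin{equation}\label{H}
H(n)=\sum_k(\epsilon(k)-\mu)n_k+\frac1{2V}\sum_{k,k'}u(k,k')n_kn_{k'}+\frac1{2V}\sum_kw(k)n_k^2 .
\end{equation}
We always assume that $u$ is real, symmetric, bounded and continuous, that $w$ is bounded, and that the last two terms together are at least $a_0N^2/2V$ for some $a_0>0$. There are two main cases. In both, $u=a+v$ with $a>0$.
\begin{itemize}
\item[(P)] The perturbed mean field model: $w=0$ and $v$ is positive definite.
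\item[(D)] The full diagonal model: $w(k)=-v(k,k)$ and $v(k,k')>0$ everywhere.
\end{itemize}
In (D), the choice $v\equiv a$ gives the Huang--Yang--Luttinger model \cite{BLP}. The choice $a=\hat U(0)$, $v=\hat U(k-k')$ gives, up to a term $aN/2V$, the diagonal part of a pair interaction $U$ with $\hat U>0$; compare \cite{FD}.

Let $\lambda(dk)=dk/(2\pi)^d$ and
\[
b(x)=\sum_{q\ge1}e^{-qx},\qquad \varphi(x)=\sum_{q\ge1}\frac{e^{-qx}}q .
\]
Both are infinite for $x\le0$. For $x>0$ we have $\varphi'=-b$ and $xb(x)\le1$. Finite measures on $\RR^d$ carry the narrow topology. We write $\la f,m\ra=\int f\,dm$, $|m|=\la1,m\ra$, $(um)(k)=\la u(k,\cdot),m\ra$, and
\[
E_m=\epsilon-\mu+um,\qquad m_\Lambda=\frac1V\sum_kn_k\delta_k .
\]

\begin{theorem}\label{T1}
The laws of $m_\Lambda$ are tight. Suppose that $m_\Lambda$ converges in law to $m$ along a sequence $L\to\infty$. Then almost surely $E_m\ge0$ and
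\begin{equation}\label{EL}
m=b(E_m)\lambda+m_s
\end{equation}
with $m_s$ singular. Jointly with $m_\Lambda$, the variables $q\,\mathcal N_q/V$ converge in law to $\int e^{-qE_m}d\lambda$. Consequently
\[
\rho_{\rm long}=\EE|m_s| .
\]
If $w=0$, then $m_s$ is carried by $\{E_m=0\}$. In case (P), the function $E=E_m$ and the numbers $\rho=|m|$ and $\nu_c=|m_s|$ are deterministic and do not depend on the sequence.
\end{theorem}

In case (P) this gives $\rho_{\rm long}=\nu_c$, the result of \cite{DMP}. The condensate density $\nu_c$ is defined after the limit $L\to\infty$, so it says nothing about any individual mode.

We call $v$ \emph{smooth} if it has bounded derivatives of all orders, and \emph{rotation invariant} if $v(Ok,Ok')=v(k,k')$ for all rotations $O$. The Gaussian kernel of \cite{DLP,DMP} has both properties.

\begin{theorem}\label{T2}
In case (P), let $v$ be smooth and rotation invariant, and let $\nu_c>0$. Then $E(k)\asymp|k|^s$ near $0$ for an even integer $s$ with $2\le s<d$. For every $\ve>0$, as $L\to\infty$:
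\begin{itemize}
\item[(i)] $n_0/V\to\nu_c$ in probability, and $\PP(\max_{k\ne0}n_k\ge L^{s+\ve})\to0$;
\item[(ii)] $(\ell_1,\ell_2,\dots)/(\nu_cV)$ converges in law to {\rm PD(1)};
\item[(iii)] $Vq\rho_\Lambda(q)\to1$ uniformly for $L^{s+\ve}\le q\le(\nu_c-\ve)V$.
\end{itemize}
\end{theorem}

In particular $s=2$ in dimensions three and four. Without symmetry the optimal statement is the following.

\begin{theorem}\label{T3}
Consider case (P).
\begin{itemize}
\item[(a)] If $v$ is smooth, then for every $M>0$
\[
\lim_{L\to\infty}\sum_{q>ML^2}q\rho_\Lambda(q)=\nu_c .
\]
\item[(b)] For each $d\ge3$ there are a smooth, compactly supported $v$ and a value of $\mu$ such that $\nu_c>0$ and, for every $\ve>0$,
\[
\PP\big(\ell_1\le\max\nolimits_kn_k\le L^{2+\ve}\big)\to1 .
\]
For $d=3$ the example has $m_s=\nu_c\delta_0$.
\end{itemize}
\end{theorem}

Nor can smoothness in Theorem \ref{T2} be weakened to the regularity assumed in \cite{DMP}.

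\begin{theorem}\label{T4}
For each $d\ge3$ there is a model of type (P), with a rotation invariant, compactly supported $v\in C^1$ and with $m_s=\nu_c\delta_0\ne0$, such that along a sequence $L\to\infty$ we have $n_0/V\to0$ in probability and conclusion (ii) of Theorem \ref{T2} fails.
\end{theorem}

In case (D) neither symmetry nor smoothness is needed.

\begin{theorem}\label{T5}
In case (D), let $m_\Lambda$ converge in law to $m$ along a sequence. Then $\max_kn_k/V$ converges in law to $|m_s|$, and the second largest occupation number is $o(V)$ in probability. The sequence $(\ell_1,\ell_2,\dots)/V$ converges in law to $|m_s|$ times an independent {\rm PD(1)} sequence.
\end{theorem}

Below, $c$ and $C$ denote positive constants independent of $L$, and $L$ is large.

\section{The variational principle}

In this section and the next we consider case (P) with $v$ smooth. Theorem \ref{T1}, whose proof does not use these sections, provides a measure
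\[
\nu=b(E)\lambda+\nu_s,\qquad E=E_\nu\ge0,
\]
with $\nu_s$ of mass $\nu_c$ carried by $\{E=0\}$. We fix such a measure.

Let $\cH$ be the reproducing kernel Hilbert space of $u$, with norm $\|\cdot\|$, and let $u_k=u(\cdot,k)$. We use the following standard facts \cite[Chapter 4]{SC}. For a finite signed measure $m$ and $f\in\cH$ we have $um\in\cH$ and $(f,um)=\la f,m\ra$. The constants belong to $\cH$, because $a>0$. The map $k\mapsto u_k\in\cH$ has bounded derivatives of all orders, so that $\sup|\partial^\alpha f|\le C_\alpha\|f\|$.

Consider the functional
\[
J_\Lambda(\eta)=\tfrac12\|\eta\|^2+\la\eta,\nu\ra+\frac1V\sum_k\varphi\big(E(k)+\eta(k)\big),\qquad\eta\in\cH .
\]
It is strictly convex and lower semicontinuous, $J_\Lambda(\eta)\ge\frac12\|\eta\|^2-C\|\eta\|$, and $J_\Lambda(1)\le C$. It therefore has a unique minimizer $\eta_\Lambda$, and $\|\eta_\Lambda\|\le C$. Put
\[
E_\Lambda=E+\eta_\Lambda,\qquad\bar n_k=b(E_\Lambda(k)),\qquad\nu_\Lambda=\frac1V\sum_k\bar n_k\delta_k .
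\]
The function $E_\Lambda$ is positive on $\Lambda^*$ and $|E_\Lambda-\epsilon|\le C$. The Euler equation is
\begin{equation}\label{Euler}
\eta_\Lambda=u(\nu_\Lambda-\nu),\qquad\hbox{that is,}\qquad E_\Lambda=\epsilon-\mu+u\nu_\Lambda .
\end{equation}
Taking the scalar product of the first form with $1$ gives $|\nu_\Lambda|\le C$.

The next lemma measures the distance from $E_\Lambda$ to $E$ by means of
\[
B(x,y)=\varphi(x)-\varphi(y)+b(y)(x-y)\ge0 .
\]

\begin{lemma}\label{energy}
There is a constant $C_1$ such that, with $\gamma=C_1L^{-2}$, the function $\tilde E=E_\Lambda+\gamma$ is positive on $\RR^d$ and
\begin{gather}
\la\tilde E,\nu_s\ra+\int B(\tilde E,E)\,d\lambda\le CL^{-2},\label{Breg}\\
\frac1V\sum_ke^{-qE_\Lambda(k)}\le e^{2q\gamma}\int e^{-q\tilde E}d\lambda\qquad(q\ge1).\label{sumint}
\end{gather}
\end{lemma}

\begin{proof}
For $k\in\Lambda^*$ let $\tau_k(p)=\prod_i(1-L|p_i-k_i|/2\pi)_+$. For fixed $p$ the numbers $\tau_k(p)$ form a probability distribution on $\Lambda^*$ with mean $p$. For fixed $k$, $V\tau_k\lambda$ is a probability measure with mean $k$. Let $F$ be $E$ or $E_\Lambda$. Its second derivatives are bounded uniformly in $L$, so for large $C_1$
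\[
\sum_k\tau_k(p)F(k)\le F(p)+\gamma,\qquad V\!\int\tau_kF\,d\lambda\le F(k)+\gamma .
\]
The first inequality shows that $\tilde E>0$. For a convex decreasing $G\ge0$, Jensen's inequality now gives
\begin{equation}\label{tent}
\int G(F+\gamma)\,d\lambda\le\frac1V\sum_kG(F(k)),\qquad
\frac1V\sum_kG(F(k)+\gamma)\le\int G(F)\,d\lambda .
\end{equation}
The second of these, with $G(x)=e^{-qx}$, is \eqref{sumint}. With $G=\varphi$ we obtain
\[
\la\eta_\Lambda,\nu\ra+\int\varphi(\tilde E)\,d\lambda\le J_\Lambda(\eta_\Lambda)\le J_\Lambda(\gamma)\le C\gamma+\int\varphi(E)\,d\lambda .
\]
Add $\gamma|\nu|$ to both sides. Since $E$ vanishes on the support of $\nu_s$, this gives \eqref{Breg}.
\end{proof}

\section{The comparison argument}

Let $\PP^0$ be the law under which the $n_k$ are independent, with $\PP^0(n_k\ge q)=e^{-qE_\Lambda(k)}$. Their means are $\bar n_k$. We complete the square in \eqref{H}, as in the approximating Hamiltonian method. By \eqref{Euler},
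\begin{equation}\label{square}
\PP(n)=\frac1{Z_\Lambda}e^{-\|S\|^2/2}\,\PP^0(n),\qquad S=V^{-1/2}\sum_k(n_k-\bar n_k)u_k,
\end{equation}
where $Z_\Lambda=\EE^0e^{-\|S\|^2/2}$. A large deviation argument would give $\ln Z_\Lambda=o(V)$. We need much more, although $\|S\|^2$ may typically be of order $V$ under $\PP^0$. The point is that $S$ lies close to a space of small dimension, and that a log-concave density cannot be very small at its mean (compare \cite{Fra}).

\begin{lemma}\label{compare}
For every $\ve>0$ and all large $L$ we have $Z_\Lambda\ge\exp(-L^\ve)$, and hence
\begin{equation}\label{dom}
\PP\le e^{L^\ve}\,\PP^0 .
\end{equation}
Moreover, for all $0\le Q<Q'$,
\begin{equation}\label{window}
\sum_{Q<q\le Q'}q\rho_\Lambda(q)\le\frac{Q'L^\ve}V+\frac2V\sum_k\sum_{Q<q\le Q'}e^{-qE_\Lambda(k)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ve<1/2$. Choose $R$, independent of $L$, such that $E_\Lambda\ge\epsilon/2\ge1$ for $|k|>R$. Let $K=\{k\in\Lambda^*:|k|\le R\}$, and let $S'$ be the part of the sum $S$ over $K$. Then $S-S'$ is centred and independent of $S'$, and $\EE^0\|S-S'\|^2\le C$. By Jensen's inequality,
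\[
Z_\Lambda\ge c\,\EE^0e^{-\|S'\|^2/2}.
\]

For $k\in K$ write $n_k=\lfloor x_k\rfloor$, where the $x_k$ are independent exponential variables with rates $E_\Lambda(k)$. These rates are at least $c/V$, because $\bar n_k\le CV$. Put
\[
\tilde S=V^{-1/2}\sum_{k\in K}(x_k-\EE^0x_k)u_k .
\]
The norm $\|\tilde S-S'\|$ has bounded mean. It is a function of at most $CV$ independent fractional parts, each of which changes it by at most $CV^{-1/2}$. The bounded differences inequality \cite{McD} gives
\begin{equation}\label{bad1}
\PP^0(\|\tilde S-S'\|>L^\ve)\le\exp(-cL^{2\ve}).
\end{equation}

Cover the ball $|k|\le R$ by cubes of side $L^{-\ve/2d}$. Let $W\subset\cH$ be spanned by the derivatives of $k\mapsto u_k$ at their centres, up to a large fixed order. Then $r=\dim W\le CL^{\ve/2}$, and by Taylor's formula ${\rm dist}(u_k,W)\le V^{-2}$ for $k\in K$. Let $\Pi$ be the orthogonal projection on $W$. If all $x_k\le V^{3/2}$, then $\|\tilde S-\Pi\tilde S\|\le C$. Therefore
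\begin{equation}\label{bad2}
\PP^0(\|\tilde S-\Pi\tilde S\|>C)\le CVe^{-c\sqrt V}.
\end{equation}

Let $\kappa_r\ge r^{-r/2}$ be the volume of the unit ball of $W$. The function
\[
f(y)=\kappa_r^{-1}\,\PP^0(\|\Pi\tilde S-y\|\le1)
\]
is the density of the sum of $\Pi\tilde S$ and an independent uniform point of this ball. By Pr\'ekopa's theorem \cite{Pre}, linear images and convolutions preserve log-concavity, so $f$ is log-concave. It has mean zero and second moment at most $CV^2$. Jensen's inequality, and the fact that the Gaussian maximizes entropy for a given second moment, give
\[
\ln f(0)\ge\int_Wf\ln f\ge-Cr\ln V .
\]
Thus $\PP^0(\|\Pi\tilde S\|\le1)\ge\exp(-L^\ve)$. This is much larger than the probabilities \eqref{bad1} and \eqref{bad2}, so
\[
\PP^0(\|S'\|\le2L^\ve)\ge\tfrac12\exp(-L^\ve).
\]
Hence $Z_\Lambda\ge\exp(-CL^{2\ve})$. Since $\ve$ is arbitrary, this proves the first assertion.

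For \eqref{window} let $T_k=\sum_{Q<q\le Q'}\one_{n_k\ge q}$, so that $0\le T_k\le Q'$. By Jensen's inequality, \eqref{dom} and the bound $e^x\le1+2x$ on $[0,1]$,
\[
\frac1{Q'}\sum_k\EE T_k\le\ln\EE\prod_ke^{T_k/Q'}\le L^\ve+\frac2{Q'}\sum_k\EE^0T_k .
\]
Now use \eqref{exact}.
\end{proof}

\section{Proofs}

\subsection{The density of long cycles}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $Y=\sum_k(1+\epsilon(k))n_k$. Superstability gives
\[
Y/2-H\le CV-\sum_k(1+\epsilon(k)/2)n_k .
\]
Since $\Xi\ge1$, it follows that $\EE e^{Y/2}\le e^{CV}$. By Jensen's inequality every exponential moment of $Y/V$ stays bounded as $L\to\infty$. This proves tightness, and it supplies the uniform integrability used below.

Let $e_k$ be the configuration with one particle, in mode $k$. For $F\ge0$ or bounded,
\begin{equation}\label{shift}
\EE\big[\one_{n_k\ge q}F(n)\big]=\EE\big[F(n+qe_k)\,\omega_{k,q}(n)\big],
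\end{equation}
where
\[
\omega_{k,q}=e^{H(n)-H(n+qe_k)}=\exp\Big\{-q\Big(E_{m_\Lambda}(k)+\frac{w(k)n_k}V\Big)+O\Big(\frac{q^2}V\Big)\Big\}.
\]
This is a discrete form of the Georgii--Nguyen--Zessin identity; related correlation inequalities are applied to the mean field gas in \cite{FV}.

Put $X_q=V^{-1}\sum_k\one_{n_k\ge q}\delta_k$, so that $m_\Lambda=\sum_qX_q$. Fix $q$ and a continuous, compactly supported $g$, and let
\[
\Delta=\la g,X_q\ra-\int g\,e^{-qE_{m_\Lambda}}d\lambda,\qquad\psi(x)=\max(-1,\min(1,x)).
\]
Adding $q$ particles to one mode changes $\Delta$ by at most $Ce^{CN/V}/V$. Hence, by \eqref{shift},
\[
\EE\big[\psi(\Delta)\la g,X_q\ra\big]=\EE\Big[\psi(\Delta)\frac1V\sum_kg(k)\omega_{k,q}\Big]+O(1/V).
\]
We may replace $\omega_{k,q}$ by $e^{-qE_{m_\Lambda}(k)}$, since the difference is at most $Ce^{CN/V}(n_k+1)/V$. On each event $\{Y\le yV\}$ the functions $E_{m_\Lambda}$ are locally equicontinuous, so we may also replace the sum by the integral. Thus $\EE[\psi(\Delta)\Delta]\to0$, and $\Delta\to0$ in probability.

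As $X_q\le m_\Lambda$, it follows that the $X_q$ converge in law, jointly with $m_\Lambda$, to $e^{-qE_m}\lambda$. Therefore
\[
m_s:=m-b(E_m)\lambda\ge0 .
\]
Since $m$ is finite, $E_m>0$ almost everywhere, and by continuity $E_m\ge0$ everywhere. Given $n$, the variable $q\,\mathcal N_q/V$ has mean $|X_q|$ and variance at most $N/V^2$. This proves the stated convergence of the cycle counts, and taking expectations gives $\rho_{\rm long}=\EE|m_s|$.

We next show that $m_s$ is singular. Fix $\delta>0$ and let $\mathcal B$ be the set of modes with $4n_k\sup|w|\ge\delta V$. It has at most $CN/\delta V$ elements, and it is empty if $w=0$. Along a further subsequence, the restriction of $m_\Lambda$ to $\mathcal B$ converges jointly with $m_\Lambda$ to a measure $m'$ consisting of finitely many atoms.

Let $A_k$ be the event that $k\notin\mathcal B$ and $E_{m_\Lambda}(k)\ge\delta$. For fixed $Q$ and large $L$ we have $\omega_{k,Q}(n)\le e^{-Q\delta/2}$ whenever $n+Qe_k\in A_k$. By \eqref{shift},
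\begin{equation}\label{gap}
\frac1V\sum_k\EE\big[(n_k-Q)_+\one_{A_k}\big]\le e^{-Q\delta/2}\,\frac{\EE N}V .
\end{equation}
The measure $V^{-1}\sum_{k\notin\mathcal B}(n_k-Q)_+\delta_k$ converges in law to $m-m'-\sum_{q\le Q}e^{-qE_m}\lambda$, which decreases to $m_s-m'\ge0$ as $Q\to\infty$. Test it against $\min(1,(E_m-\delta)_+)$ and use \eqref{gap}. We find that $m_s=m'$ on $\{E_m>\delta\}$. Since $\delta$ is arbitrary, $m_s$ is purely atomic outside the null set $\{E_m=0\}$, and it vanishes there if $w=0$.

Finally, in case (P), let $m$ and $\hat m$ both satisfy \eqref{EL}, with $E_m,E_{\hat m}\ge0$ and singular parts carried by the respective zero sets. Then
\begin{align*}
a(|m|-|\hat m|)^2&\le\la E_m-E_{\hat m},m-\hat m\ra\\
&=\int(E_m-E_{\hat m})\big(b(E_m)-b(E_{\hat m})\big)d\lambda-\la E_{\hat m},m_s\ra-\la E_m,\hat m_s\ra\le0 .
\end{align*}
As $b$ is strictly decreasing, $E_m=E_{\hat m}$ and $|m|=|\hat m|$. Hence also $|m_s|=|\hat m_s|$.
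\end{proof}

\subsection{Rotation invariant kernels}

Assume the hypotheses of Theorem \ref{T2}. Since $\nu_c>0$, the smooth function $E\ge0$ has a zero. It vanishes at least quadratically there and $b(E)$ is integrable, so $d\ge3$. By the uniqueness just proved, $E$ is radial. It cannot vanish on a sphere of positive radius, because $b(E)$ would then not be integrable. So $E$ vanishes only at $0$, and $\nu_s=\nu_c\delta_0$. Integrability also forces the order $s$ of this zero to be less than $d$, and $s$ is even. Thus
\begin{equation}\label{symbol}
E(k)\asymp|k|^s,\qquad|\partial^\alpha b(E(k))|\le C_\alpha|k|^{-s-|\alpha|}\qquad(0<|k|\le2).
\end{equation}
Rotation invariance is not used again. The main step is to show that finite size corrections do not close the gap above the mode $k=0$.

\begin{lemma}\label{nogap}
We have $E_\Lambda(k)\ge cE(k)$ for all $k\in\Lambda^*\setminus\{0\}$.
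\end{lemma}

\begin{proof}
Write $\eta=\eta_\Lambda$, and define
\begin{align*}
D_k&=\eta(k)\big[b(E(k))-b(E_\Lambda(k))\big]\ge0\qquad(k\ne0),\\
\mathcal R&=\frac1V\sum_{k\ne0}\eta(k)b(E(k))-\int\eta\,b(E)\,d\lambda .
\end{align*}
By \eqref{Euler},
\[
0\le V\|\eta\|^2=V\la\eta,\nu_\Lambda-\nu\ra=\eta(0)b(\eta(0))-V\nu_c\eta(0)-\sum_{k\ne0}D_k+V\mathcal R .
\]
Since $\eta(0)=E_\Lambda(0)>0$, we obtain
\begin{equation}\label{diss}
\sum_{k\ne0}D_k\le1+V\mathcal R .
\end{equation}
We shall estimate both sides in terms of the rescaled Taylor polynomial
\[
T(z)=L^s\sum_{|\alpha|<d}\frac{\partial^\alpha\eta(0)}{\alpha!}\Big(\frac{2\pi z}L\Big)^\alpha .
\]
Let $|T|_1$ be the sum of the absolute values of its coefficients.

\emph{The right side.} Let $A=L^{-s}|T|_1+L^{-d}$ and $r_j=2^j/L$. The derivatives of $\eta$ are bounded, so Taylor's formula gives, whenever $r_j\le1$,
\begin{equation}\label{taylor}
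|\partial^\alpha\eta(k)|\le CA\,2^{jd}r_j^{-|\alpha|}\qquad(|k|\le2r_j,\ |\alpha|\le2d).
\end{equation}
With a smooth dyadic partition of unity, split $\eta\,b(E)$ into a piece supported in $|k|\le2/L$, pieces supported in $r_j/2\le|k|\le2r_j$ for $2/L\le r_j\le1$, and a piece supported in $|k|\ge1/2$.

The first piece vanishes on $\Lambda^*\setminus\{0\}$, and its integral is $O(AL^{s-d})$. To each other piece $F$ we apply the Poisson summation bound
\[
\Big|\frac1V\sum_kF(k)-\int F\,d\lambda\Big|\le CL^{-2d}\sum_{|\alpha|=2d}\int|\partial^\alpha F|\,d\lambda .
\]
For the $j$-th piece, \eqref{symbol} and \eqref{taylor} bound the right side by
\[
CA\,2^{jd}L^{-2d}r_j^{-d-s}=CAL^{s-d}2^{-js}.
\]
For the last piece it is $O(L^{-2d})$. Summing,
\begin{equation}\label{upper}
V|\mathcal R|\le CL^sA\le C|T|_1+C .
\end{equation}

\emph{The left side.} For every $k\ne0$,
\[
D_k\ge|\eta(k)|\,b(E(k))-1 .
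\]
Indeed, if $\eta(k)\ge0$ then $\eta\,b(E_\Lambda)\le E_\Lambda b(E_\Lambda)\le1$ at $k$. If $\eta(k)<0$ then $|\eta|<E$ at $k$, and the right side is not positive.

Fix a large number $\varrho$ and take $k=2\pi z/L$ with $z\in\ZZ^d$, $0<|z|\le\varrho$. For large $L$ we have $b(E(k))\ge cL^s\varrho^{-s}$ and $L^s|\eta(k)|\ge|T(z)|-C_\varrho$. Furthermore
\[
\sum_{0<|z|\le\varrho}|T(z)|\ge c\varrho^d\,|T(\varrho\,\cdot)|_1\ge c\varrho^d|T|_1 .
\]
To see this, note that the integral of the absolute value over the unit ball is a norm on polynomials of degree less than $d$, and that its Riemann sums converge uniformly on bounded sets of such polynomials. We conclude that
\begin{equation}\label{lower}
\sum_{k\ne0}D_k\ge c\varrho^{d-s}|T|_1-C_\varrho ,
\end{equation}
with $c$ independent of $\varrho$.

Because $s<d$, we can fix $\varrho$ so large that \eqref{diss}, \eqref{upper} and \eqref{lower} force $|T|_1\le C$. Then $D_k\le C$ for all $k\ne0$. If $E_\Lambda(k)<E(k)/2$, then $E(k)\le C$ and $D_k\ge\frac12E(k)[\bar n_k-b(E(k))]$. In that case $\bar n_k\le C/E(k)$, and so $E_\Lambda(k)=\ln(1+1/\bar n_k)\ge cE(k)$.
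\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $\ve<1/2$. Since $s<d$, we have $V^{-1}\sum_{0<|k|\le\delta}|k|^{-s}\le C\delta^{d-s}$. Together with Lemma \ref{nogap} this gives
\begin{equation}\label{ui}
\lim_{Q\to\infty}\limsup_{L\to\infty}\frac1V\sum_{k\ne0}\sum_{q>Q}e^{-qE_\Lambda(k)}=0 .
\end{equation}
Also $E_\Lambda(k)\ge cL^{-s}$ for $k\ne0$. By \eqref{dom}, with $\ve/2$ in place of $\ve$,
\begin{equation}\label{tail}
\sum_{k\ne0}\sum_{q\ge L^{s+\ve}}\PP(n_k\ge q)\le CV\exp(L^{\ve/2}-cL^\ve)\to0 .
\end{equation}
This proves the second assertion of (i).

Apply \eqref{window} with $Q'=L^{s+\ve}$. Its first term and the contribution of $k=0$ tend to zero, because $s+2\ve<d$. With \eqref{exact}, \eqref{ui} and \eqref{tail} we obtain
\[
\lim_{Q\to\infty}\limsup_{L\to\infty}\frac1V\sum_{k\ne0}\EE(n_k-Q)_+=0 .
\]
Now
\[
n_0=N-\sum_{k\ne0}\min(n_k,Q)-\sum_{k\ne0}(n_k-Q)_+ .
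\]
By the proof of Theorem \ref{T1}, $N/V\to\rho$, and the first sum divided by $V$ tends in probability to $\sum_{q\le Q}\int e^{-qE}d\lambda$. This increases to $\rho-\nu_c$ as $Q\to\infty$. Hence $n_0/V\to\nu_c$.

By (i) and Lemma \ref{modes}, with probability tending to one the cycles longer than $L^{s+\ve}$ are those of a uniform permutation of $n_0$ objects. This proves (ii). By \eqref{exact} and \eqref{tail}, $Vq\rho_\Lambda(q)=\PP(n_0\ge q)+o(1)$ uniformly for $q\ge L^{s+\ve}$. This proves (iii).
\end{proof}

\subsection{The general lower bound}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
By Theorem \ref{T1} it suffices to show that
\begin{equation}\label{goal}
\lim_{Q\to\infty}\limsup_{L\to\infty}\sum_{Q<q\le ML^2}q\rho_\Lambda(q)=0 .
\end{equation}
This is clear if $\nu_c=0$. Otherwise $d\ge3$, as in Section 6.2. By \eqref{window} and \eqref{sumint}, the sum in \eqref{goal} is at most
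\[
o(1)+2e^{2C_1M}\sum_{Q<q\le ML^2}\int e^{-q\tilde E}d\lambda .
\]
For small $\theta>0$ let $A_\theta=\{\tilde E<\theta E\}$. Since $|\tilde E-E|\le C$, we have $E\le C$ on $A_\theta$, and there
\[
B(\tilde E,E)\ge\ln\frac{1-e^{-E}}{1-e^{-\tilde E}}-1\ge\ln\frac c\theta .
\]
By \eqref{Breg}, $\lambda(A_\theta)\le CL^{-2}/\ln(c/\theta)$. Consequently
\[
\sum_{Q<q\le ML^2}\int e^{-q\tilde E}d\lambda\le\frac{CM}{\ln(c/\theta)}+\int\sum_{q>Q}e^{-q\theta E}\,d\lambda .
\]
The function $b(\theta E)$ is integrable because $b(E)$ is. Let $Q\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{The counterexamples}

We first construct a kernel with a prescribed function $E$ near its zero set. Let $\Sigma$ be a compact null set. Let $E_1\ge0$ be a continuous function near $\Sigma$ which vanishes exactly on $\Sigma$ and for which $b(E_1)$ is integrable there. Take a smooth, radial, compactly supported $\psi\ge0$ with $\psi(0)>0$, and a smooth cutoff $0\le\chi\le1$ equal to $1$ near $\Sigma$. Put
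\[
E=\chi E_1+(1-\chi)(\epsilon+\psi),\qquad f=E-\epsilon .
\]
As the support of $\chi$ shrinks to $\Sigma$, $\int fb(E)\,d\lambda$ tends to $\int\psi\,b(\epsilon+\psi)\,d\lambda>0$ by dominated convergence. We can therefore fix $\chi$, and a measure $\nu_s$ on $\Sigma$ of arbitrarily small mass $\nu_c>0$, such that $\nu=b(E)\lambda+\nu_s$ satisfies $\la f,\nu\ra>0$. Define
\begin{equation}\label{v0}
v_0(k,k')=\frac{f(k)f(k')}{\la f,\nu\ra},\qquad\mu=a|\nu| .
\end{equation}
This kernel is positive definite and compactly supported, and $E_\nu=E$. By the uniqueness in Section 6.1, $E$ and $\nu_c$ are the quantities of Theorem \ref{T1}.

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Write $k=(k',t)\in\RR^2\times\RR^{d-2}$. Let $t_0=0$ if $d=3$ and $t_0=1$ if $d\ge4$. Take
\[
E_1(k)=|k'|^2+e(|t|-t_0),\qquad e(x)=\exp(-|x|^{-1/2}),\qquad e(0)=0 .
\]
This function is smooth near its zero set $\Sigma=\{k'=0,\ |t|=t_0\}$. The function $b(E_1)$ is integrable there, because
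\[
\int_{\RR^2}b(|k'|^2+e(x))\,dk'=\pi\varphi(e(x))\le\pi(|x|^{-1/2}+1).
\]
Let $v=v_0$. Then $\cH$ is spanned by $1$ and $f$, so $\eta_\Lambda=\xi+\delta(f+t_0^2)$ for some real $\xi,\delta$ depending on $L$. Near $\Sigma$,
\[
E_\Lambda(k)=|k'|^2+G(|t|),\qquad G(r)=\xi+(1+\delta)\,e(r-t_0)-\delta(r^2-t_0^2).
\]

We first bound $\xi$ and $\delta$. On $\Sigma$ we have $\tilde E=\xi+\gamma$, so Lemma \ref{energy} gives $0<\xi+\gamma\le CL^{-2}$. Let $\kappa=(2\ln L)^{-2}$ and
\[
\Omega=\{|k'|\le1/L,\ \kappa/2\le|t|-t_0\le\kappa\}.
\]
Then $\lambda(\Omega)\ge cL^{-2}\kappa$, and on $\Omega$ we have $E\le2L^{-2}$ and $f+t_0^2\le-\kappa^2/8$. If $\delta\ge0$, positivity of $\tilde E$ on $\Omega$ gives $\delta\kappa^2\le CL^{-2}$. If $\delta<0$, then on $\Omega$
\[
B(\tilde E,E)\ge b(E)(\tilde E-E)-\varphi(E)\ge cL^2|\delta|\kappa^2-\varphi(|k'|^2),
\]
and \eqref{Breg} gives $|\delta|\kappa^3\le CL^{-2}\ln L$. In either case
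\begin{equation}\label{small}
|\xi|+|\delta|\le CL^{-2}(\ln L)^7 .
\end{equation}

Let $E_*=E_\Lambda(k_*)$ be the minimum of $E_\Lambda$ on $\Lambda^*$. There is a lattice point with $k'=0$ within $2\pi/L$ of $\Sigma$. Comparing with it and using \eqref{small}, we get $E(k_*)\le CL^{-2}(\ln L)^7$. So $k_*$ is close to $\Sigma$ and has the form $(0,t_*)$, and $r_*=|t_*|$ satisfies
\[
|r_*-t_0|\le\big((2-o(1))\ln L\big)^{-2}.
\]
Fix $0<\ve<1/2$. The same bound holds for all $r$ with $|r-r_*|\le L^{-\ve}$. As $|e''(x)|\le C|x|^{-3}e(x)$ near $0$, we have $|G''|\le L^{-2+\ve}$ on this interval.

At the points of $(2\pi/L)\ZZ$ in the interval, $G$ is a value of $E_\Lambda$ on $\Lambda^*$; for $d=3$ this uses that $G$ is even. Hence $G\ge G(r_*)=E_*$ at these points. There is such a point on each side of $r_*$ at a distance between $2\pi/L$ and $4\pi/L$, so $|G'(r_*)|\le CL^{-3+\ve}$. It follows that
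\[
G(r)\le E_*+CL^{-2-3\ve}\qquad\hbox{for }|r-r_*|\le L^{-2\ve}.
\]
At least $cL^{d-2-2\ve}$ modes $(0,t)$ have $|t|$ in this range. Since $\sum_k\bar n_k\le CV$, we obtain $b(E_*+CL^{-2-3\ve})\le CL^{2+2\ve}$. Therefore $E_*\ge cL^{-2-2\ve}$. By \eqref{dom},
\[
\PP\big(\max\nolimits_kn_k\ge L^{2+3\ve}\big)\le\exp(L^{\ve/2}-cL^\ve)\sum_k\bar n_k\to0 .
\]
By Lemma \ref{modes}, no cycle is longer than $\max_kn_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Use the construction \eqref{v0} with $\Sigma=\{0\}$, $E_1=|k|^{5/2}$ and a radial $\chi$. Then $f\in C^1$ and $f(0)=0$. Fix a smooth radial $h\ge0$, not identically zero, supported in $1<|k|<2$, and choose $\nu_c<\frac12\la h,\nu\ra$. Let $\zeta$ be smooth and supported in $(1/2,5/4)$, with $\zeta(1)=1$. Put
\[
g_L(k)=h(k)\Big[\cos\frac{L^2|k|^2}{2\pi}-c_L\Big]-\zeta\Big(\frac{L|k|}{2\pi}\Big),
\]
where $c_L$ is chosen so that $\la g_L,\nu\ra=0$. By the Riemann--Lebesgue lemma, $c_L\to0$. Thus $|g_L|\le C$ and $|\nabla g_L|\le CL^2$, while on $\Lambda^*$
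\[
g_L=(1-c_L)h-\one_{|k|=2\pi/L}.
\]
For a sequence of large numbers $L_j\ge j^6$ with $L_{j+1}\ge4L_j$, let
\[
v(k,k')=v_0(k,k')+\sum_{j\ge1}(jL_j)^{-2}g_{L_j}(k)\,g_{L_j}(k').
\]
The series converges in $C^1$. The kernel is positive definite and depends only on $|k|$ and $|k'|$, and $E_\nu=E$ still holds.

As the sequence $(L_j)$ varies, these kernels are bounded in $C^1$ and have a common compact support, so they form a relatively compact set in the supremum norm. The proof of Theorem \ref{T1} is unchanged if the kernel depends on $L$ and converges uniformly. Hence $m_\Lambda\to\nu$ in probability, uniformly over this set of kernels. We can therefore choose the $L_j$ so large that, for $L=L_j$, the event
\[
A_j=\big\{|\la f,m_\Lambda-\nu\ra|\le j^{-3},\ \ \la g_L,m_\Lambda\ra\ge\nu_c\big\}
\]
has probability at least $1-1/j$. For the second condition we used $\la h,\nu\ra-\nu_c>\nu_c$.

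Let $L=L_j$ and $|k_1|=2\pi/L$. All the $g_{L_i}$ vanish at $0$, and all but $g_L$ vanish at $k_1$. On $A_j$,
\begin{align*}
E_{m_\Lambda}(k_1)-E_{m_\Lambda}(0)&=E(k_1)+f(k_1)\frac{\la f,m_\Lambda-\nu\ra}{\la f,\nu\ra}-\frac{\la g_L,m_\Lambda\ra}{(jL)^2}\\
&\le(jL)^{-2}(C/j-\nu_c).
\end{align*}
For large $j$ we also have $u(k_1,k_1)-2u(k_1,0)+u(0,0)\le2(jL)^{-2}$. So on $A_j$, moving $q$ particles from $0$ to $k_1$ changes $H$ by at most
\[
q(jL)^{-2}(C/j-\nu_c+q/V).
\]
For $q=\lceil xV\rceil$ with $0<x<\nu_c$ this tends to $-\infty$. The move is injective, so $\PP(A_j,\ n_0\ge xV)\to0$. Thus $n_0/V\to0$.

For $k\ne0$, $H$ depends on $n_k$ and $n_{-k}$ only through their sum $M_k$. Given this sum, $n_k$ is uniform on $\{0,\dots,M_k\}$. By Lemma \ref{modes},
\[
\EE\sum_i\ell_i^2=\frac12\,\EE\sum_kn_k(n_k+1)=\frac13\,\EE\sum_{\{k,-k\},\,k\ne0}M_k^2+o(V^2).
\]
The last sum is at most $V^2(m_\Lambda\otimes m_\Lambda)(\{k=\pm k'\})$, and $\nu\otimes\nu$ gives this closed set mass $\nu_c^2$. Hence $\limsup V^{-2}\,\EE\sum_i\ell_i^2\le\nu_c^2/3$. Under PD(1) the expected sum of squares is $1/2$, so (ii) would imply a lower limit of at least $\nu_c^2/2$.
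\end{proof}

\subsection{The full diagonal model}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix $\delta,y,R,Q>0$. Let
\[
A=\{k:|k|\le R,\ n_k>Q\},\qquad N_A=\sum_{k\in A}n_k,\qquad n^*=\max_kn_k .
\]
Suppose that $N\le yV$ and $N_A\ge n^*+\delta V$. Form $n'$ by moving all particles of $A$ into a mode $k\in A$ which minimizes $\epsilon(k)+V^{-1}\sum_{k'\notin A}v(k,k')n_{k'}$. With $v_R>0$ the minimum of $v$ on $|k|,|k'|\le R$,
\[
H(n)-H(n')\ge\frac{v_R}{2V}\Big(N_A^2-\sum_{k\in A}n_k^2\Big)\ge\frac{v_R}{2V}N_A(N_A-n^*)\ge\tfrac12v_R\delta^2V .
\]
The configuration $n$ is determined by $n'$, the set $A$ and the occupation numbers in $A$. The number of possibilities for given $n'$ is therefore at most
\[
\sum_{j\le yV/Q}\binom{\lfloor C_RV\rfloor}j\binom{\lfloor yV\rfloor}j .
\]
If $Q$ is large enough, this is at most $\exp(v_R\delta^2V/4)$. Hence
\[
\PP(N\le yV,\ N_A\ge n^*+\delta V)\to0 .
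\]
The modes with $|k|>R$ contain at most $Y/R^2$ particles, with $Y$ as in Section 6.1. Choose $y$ large, then $R$, then $Q$. With probability as close to one as we wish, for large $L$,
\[
n^*-Q\le\sum_k(n_k-Q)_+\le n^*+2\delta V .
\]
The middle term divided by $V$ converges in law, jointly with $m_\Lambda$, to $|m|-\sum_{q\le Q}\int e^{-qE_m}d\lambda$. This decreases to $|m_s|$ as $Q\to\infty$. The same inequality bounds the second largest occupation number by $2Q+2\delta V$. This proves the first two assertions, and the third follows from Lemma \ref{modes}.
\end{proof}

\section{Concluding remarks}

Three notions of condensation are compared in \cite{DMP}: long cycles, off-diagonal long range order, and macroscopic occupation of the mode $k=0$. The one-body density matrix is the Fourier transform of $\EE m_\Lambda$. If $m_s=\nu_c\delta_0$, its infinite volume limit therefore tends to $\nu_c$ at large distances, and the first two notions agree. Theorem \ref{T2} shows that the third agrees with them for smooth rotation invariant kernels. The three-dimensional example of Theorem \ref{T3}(b) shows that it need not do so in general. That gas has off-diagonal long range order in a cube, but no macroscopically occupied mode and no macroscopic cycle. The flat direction of $E$ plays the role that the long side of the box plays in \cite{Beau}. The examples with $d\ge4$ also show that, without symmetry, the singular part need not lie at the origin.

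A Brownian path needs about $L^2$ steps to wind round the torus. This is the scale considered in \cite[Section 7]{DMP}. Theorem \ref{T3} says that for smooth positive definite kernels the whole condensate lies in cycles beyond it, and that no larger power of $L$ has this property.

We have not determined the least regularity under which Theorems \ref{T2} and \ref{T3}(a) hold. All our proofs rest on Lemma \ref{modes}, and so they give no information on local pair interactions, for which we refer to \cite{Uel}. Some restriction is unavoidable: in the non-diagonal lattice model of Boland and Pul\'e \cite{BP}, $\rho_{\rm long}$ differs from the condensate density.

\begin{thebibliography}{99}

\bibitem{Fey} R. P. Feynman, Atomic theory of the $\lambda$ transition in helium, {\it Phys. Rev.} {\bf 91}, 1291, 1953.

\bibitem{PO} O. Penrose, L. Onsager, Bose--Einstein condensation and liquid helium, {\it Phys. Rev.} {\bf 104}, 576, 1956.

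\bibitem{Suto} A. S\"ut\H{o}, Percolation transition in the Bose gas, {\it J. Phys. A} {\bf 26}, 4689, 1993; part II, {\it J. Phys. A} {\bf 35}, 6995, 2002.

\bibitem{BCMP} G. Benfatto, M. Cassandro, I. Merola, E. Presutti, Limit theorems for statistics of combinatorial partitions with applications to mean field Bose gas, {\it J. Math. Phys.} {\bf 46}, 033303, 2005.

\bibitem{DMP} T. C. Dorlas, Ph. A. Martin, J. V. Pul\'e, Long cycles in a perturbed mean field model of a boson gas, {\it J. Stat. Phys.} {\bf 121}, 433, 2005.

\bibitem{BDLP} M. van den Berg, T. C. Dorlas, J. T. Lewis, J. V. Pul\'e, A perturbed mean field model of an interacting boson gas and the large deviation principle, {\it Commun. Math. Phys.} {\bf 127}, 41, 1990.

\bibitem{BU} V. Betz, D. Ueltschi, Spatial random permutations and Poisson--Dirichlet law of cycle lengths, {\it Electron. J. Probab.} {\bf 16}, 1173, 2011.

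\bibitem{KVZ} W. K\"onig, Q. Vogel, A. Zass, Off-diagonal long-range order for the free Bose gas via the Feynman--Kac formula, {\it Ann. Appl. Probab.} {\bf 35}, 2025.

\bibitem{Sun} W. Sun, Macroscopic Feynman cycles and Poisson--Kingman universality in Bose condensation, arXiv:2607.04264, 2026.

\bibitem{Beau} M. Beau, Scaling approach to existence of long cycles in Casimir boxes, arXiv:0810.4001, 2008.

\bibitem{AD} S. Adams, M. Dickson, Large deviations analysis for random combinatorial partitions with counter terms, {\it J. Phys. A} {\bf 55}, 255001, 2022.

\bibitem{DV} M. Dickson, Q. Vogel, Formation of infinite loops for an interacting bosonic loop soup, {\it Electron. J. Probab.} {\bf 29}, 2024.

\bibitem{ABT} R. Arratia, A. D. Barbour, S. Tavar\'e, Logarithmic Combinatorial Structures: a Probabilistic Approach, {\it European Mathematical Society}, 2003.

\bibitem{BLP} M. van den Berg, J. T. Lewis, J. V. Pul\'e, The large deviation principle and some models of an interacting boson gas, {\it Commun. Math. Phys.} {\bf 118}, 61, 1988.

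\bibitem{FD} T. C. Dorlas, J. T. Lewis, J. V. Pul\'e, The full diagonal model of a Bose gas, {\it Commun. Math. Phys.} {\bf 156}, 37, 1993.

\bibitem{DLP} T. C. Dorlas, J. T. Lewis, J. V. Pul\'e, Condensation in some perturbed meanfield models of a Bose gas, {\it Helv. Phys. Acta} {\bf 64}, 1200, 1991.

\bibitem{SC} I. Steinwart, A. Christmann, Support Vector Machines, {\it Springer}, 2008.

\bibitem{Fra} M. Fradelizi, Sections of convex bodies through their centroid, {\it Arch. Math.} {\bf 69}, 515, 1997.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in Surveys in Combinatorics, {\it Cambridge University Press}, 148, 1989.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, {\it Acta Sci. Math. (Szeged)} {\bf 34}, 335, 1973.

\bibitem{FV} M. Fannes, A. Verbeure, The condensed phase of the imperfect Bose gas, {\it J. Math. Phys.} {\bf 21}, 1809, 1980.

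\bibitem{Uel} D. Ueltschi, Feynman cycles in the Bose gas, {\it J. Math. Phys.} {\bf 47}, 123303, 2006.

\bibitem{BP} G. Boland, J. V. Pul\'e, Long cycles in the infinite-range-hopping Bose--Hubbard model with hard cores, arXiv:0806.0791, 2008.

\end{thebibliography}
\end{document}
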